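# On the existence of a universal package of chaos indicators. Application to symplectic mappings

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical comparisons have suggested that a package made of the FLI, the RLI, the MEGNO and the SALI is enough to separate the regular and chaotic orbits of a general symplectic mapping. We determine what such a package can achieve. In dimension at least four, no combination of indicators and thresholds is reliable for all the mappings in a $C^\infty$ neighbourhood of a mapping with an elliptic periodic orbit. Even the percentage of chaotic orbits cannot be obtained as a limit in the number of iterations. An explicit analytic 4D family shows that the error can approach 100%.

We also give a rule based on the FLI alone, with a threshold that has no free parameters. For every mapping it eventually detects almost every chaotic orbit and clears every orbit with polynomial growth of the deviation vectors. The lower limit of its error is zero, and by the first result no package can turn this lower limit into a limit.

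## 1 Introduction

In the study of a conservative system, an orbit is usually called chaotic when its largest Lyapunov Characteristic Exponent (lLCE) is positive. The lLCE is an infinite-time limit, so in practice it is replaced by a chaos indicator (CI), computed over $N$ iterations and compared with a threshold. The best known CIs are the Lyapunov Indicator (LI, Benettin et al. 1980), the Fast Lyapunov Indicator (FLI, Froeschlé et al. 1997), the Mean Exponential Growth factor of Nearby Orbits (MEGNO, Cincotta and Simó 2000), the Smaller Alignment Index (SALI, Skokos 2001) and the Relative Lyapunov Indicator (RLI, Sándor et al. 2004).

Maffione et al. (2011) asked for a "CIs' function" (CIsF), that is, a combination of indicators suited to a general mapping. From experiments on two 4D mappings they recommended the FLI and the RLI for surveys, and the MEGNO and the SALI for single orbits. Darriba et al. (2012) extended the comparison to flows. Bazzani et al. (2023) and Sander and Meiss (2024) added weighted Birkhoff averages. All these comparisons are numerical, and they leave open whether some package classifies the orbits of every mapping correctly as $N\to\infty$.

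The undecidability results of Moore (1990) and da Costa and Doria (1991) do not settle this question. They concern procedures that must stop, whereas a CI only has to converge. The closest results in spirit are those of Dembo and Peres (1994), on statistical hypotheses that can be decided in the limit, and of Colbrook et al. (2024), on the number of limits needed to compute Koopman spectra. Bochi (2002) showed that the positive exponents of a non-Anosov area-preserving mapping can be destroyed, but by perturbations that are small only in the $C^1$ sense. As far as we know, the question has not been answered for smooth symplectic mappings.

The paper is organized as follows. In Section 2 we define reliability and construct a self-calibrated threshold for the FLI (Theorem 1). In Section 3 we give an explicit analytic family on which every CIsF fails (Theorem 2). Section 4 contains the main result (Theorem 3): such failures occur arbitrarily close to every mapping with an elliptic periodic orbit, including the two mappings of Maffione et al. (2011). We discuss the scope of the results in Section 5.

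## 2 The reliability of the thresholds

Let $M$ be a closed connected symplectic manifold of dimension $2n$. We write $|E|$ for the volume of a set, with $|M|=1$. We use a metric compatible with the symplectic form, so symplectic linear maps have norm at least one. The space $\mathcal S$ of $C^\infty$ symplectic diffeomorphisms of $M$ carries the $C^\infty$ topology, which is given by a complete metric. We also write $\mathbb T=\mathbb R/\mathbb Z$.

For $f\in\mathcal S$, the LI and the lLCE are
$$L_N(x)=\frac1N\ln\|Df^N(x)\|\ge0,\qquad \lambda(x)=\limsup_{N\to\infty}L_N(x).$$
The limit exists almost everywhere (Furstenberg and Kesten 1960). We take $\|Df^N\|=e^{NL_N}$ as the FLI, which amounts to following a basis of deviation vectors. An orbit is *chaotic* if $\lambda>0$ and *regular* if $\lambda=0$. The chaotic set is $\mathrm{Ch}(f)$, and its volume is $m(f)$.

**Definition.** A *CIsF* is a sequence of functions $\Psi_N:\mathcal S\times M\to[0,1]$, measurable in $x$, such that for each $N$
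$$f_i\to f\quad\Longrightarrow\quad\liminf_{i\to\infty}\Psi_N(f_i,x)\ge\Psi_N(f,x)\ \text{ for almost every }x. \tag{1}$$

The number $\Psi_N(f,x)$ is the probability that the orbit of $x$ is reported as chaotic at stage $N$. Condition (1) says that such a report does not depend on knowing $f$ with infinite precision.

The condition holds for any criterion built with "and" and "or" from strict inequalities between continuous quantities. This covers the criteria of Maffione et al. (2011):
$$\mathrm{LI}>\frac{\ln N}{N},\qquad \mathrm{RLI}>10^{-12},\qquad \mathrm{MEGNO}(2,0)>0.5,\qquad \mathrm{SALI}<10^{-4},\qquad \mathrm{FLI}>N .$$
It also allows random deviation vectors, higher derivatives, auxiliary orbits, and thresholds that depend continuously on the mapping. No bound is placed on the computing time.

The reported chaotic fraction and the misclassified volume are
$$p_N(f)=\int_M\Psi_N(f,x)\,dx,\qquad E_N(f)=\int_M\big|\Psi_N(f,x)-\mathbf 1_{\mathrm{Ch}(f)}(x)\big|\,dx .$$
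Clearly $|p_N-m|\le E_N$. By (1) and Fatou's lemma, $p_N$ is lower semicontinuous in $f$. We call the CIsF *reliable at* $f$ if $E_N(f)\to0$. This is the case, in particular, if its verdict on almost every orbit is eventually right.

Our threshold comes from an elementary inequality. Put
$$e_k=\int_M L_{2^k}-\int_M\lambda .$$
The chain rule gives $L_{jN}\le j^{-1}\sum_{i<j}L_N\circ f^{iN}$. Since $f$ preserves volume, $e_k$ decreases to $0$. Integrating the same inequality over the invariant set $\mathrm{Ch}(f)$ and letting $j\to\infty$ gives $\int_{\mathrm{Ch}}L_N\ge\int_{\mathrm{Ch}}\lambda$. Hence the integral of $L_{2^k}$ over the regular set is at most $e_k$, and for every $\theta>0$
$$\big|\{\lambda=0,\ L_{2^k}>\theta\}\big|\le e_k/\theta. \tag{2}$$

The threshold $\sqrt{e_k}$ would therefore be adequate, but $e_k$ is not known at a finite time. We replace it by an observable quantity. Let
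$$a_k=\int_M L_{2^k}+2^{-k}.$$
For $k\ge1$, let $b_k$ be the largest of the numbers $1,\frac12,\frac14,\dots$ that has an integer multiple in $[a_k,a_{k-1}]$. For $2^k\le N<2^{k+1}$ we use the rule
$$\text{report the orbit of }x\text{ as chaotic if and only if }\ L_{2^k}(x)>\sqrt{b_k}. \tag{3}$$
Equivalently, the FLI after $2^k$ iterations is compared with $\exp(2^k\sqrt{b_k})$.

**Theorem 1.** *Rule (3) is a CIsF. For every $f\in\mathcal S$ it has the following properties.*

1. *Almost every chaotic orbit is reported as chaotic for all large $N$.*
2. *Every orbit with $\ln\|Df^N(x)\|=o(\sqrt N)$ is reported as regular for all large $N$.*
3. *$\liminf E_N(f)=0$ and $\liminf p_N(f)=m(f)$.*
4. *If $e_k\le r\,e_{k-1}$ for some $r<1$ and all large $k$, then the rule is reliable at $f$.*

Item 2 covers smooth KAM tori, on which the growth is at most linear. Item 4 covers every mapping whose mean LI converges like $CN^{-\gamma}(\ln N)^{s}$ with $\gamma>0$, and the exponents need not be known.

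*Proof.* We have $b_k\ge2^{-j}$ exactly when $[a_k,a_{k-1}]$ contains a multiple of $2^{-j}$. This is a closed condition on $f$. So $b_k$ is upper semicontinuous, the inequality in (3) is an open condition, and (1) holds.

The sequence $a_k$ decreases strictly to $a=\int\lambda$. For fixed $j$, the interval $[a,a_0]$ contains finitely many multiples of $2^{-j}$, and each lies in at most two of the intervals $[a_k,a_{k-1}]$. Hence $b_k\to0$, which proves item 1. Since $a_{k-1}-a_k\ge2^{-k}$, we have $b_k\ge2^{-k}$, which proves item 2.

For large $j$, the least multiple of $2^{-j}$ that exceeds $a$ lies in some $[a_k,a_{k-1}]$. This $k$ tends to infinity with $j$, and it satisfies
$$e_k\le a_k-a\le2^{-j}\le b_k .$$
By (2), the regular orbits reported as chaotic at these stages have volume at most $\sqrt{b_k}\to0$. By item 1, the volume of the missed chaotic orbits tends to zero along all stages. This proves item 3.

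Finally, $b_k\ge\min\{1,(a_{k-1}-a_k)/2\}$. Under the hypothesis of item 4 we have $a_{k-1}-a_k\ge(r^{-1}-1)e_k$. The bound in (2) is then $O(\sqrt{e_k})$ along all stages. ∎

The choice of stages in item 3 adapts the "true stages" argument of computability theory (Dekker 1954).

The next observation shows that, asymptotically, any package adds only one number to the LI.

**Proposition 1.** *Let $q_N\in[0,1]$ converge to $m(f)$; for instance, $q_N$ may be the fraction reported by any CIsF that is reliable at $f$. Rank the initial conditions by $L_N$, breaking ties at random, and report the top fraction $q_N$ as chaotic. Then the misclassified volume tends to zero.*

*Proof.* Let $\theta_N$ be the level of the cut, $X_N$ the volume of false alarms and $Y_N$ the volume of missed chaotic orbits. Then $X_N-Y_N=q_N-m(f)\to0$. Fix $\varepsilon>0$. If $\theta_N>\varepsilon$, then $X_N\le|\{\lambda=0,\ L_N>\varepsilon\}|$. Otherwise $Y_N\le|\{\lambda>0,\ L_N\le\varepsilon\}|$. Hence
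$$\limsup\min(X_N,Y_N)\le|\{0<\lambda\le\varepsilon\}|,$$
and the right side tends to zero with $\varepsilon$. ∎

## 3 Study of a representative family of mappings

We now show that the number $m(f)$ cannot always be found. Our first example is a smooth relative of the $T,T^{-1}$ skew products (Kalikow 1982).

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\Lambda^{\pm1}$, $\Lambda>1$, and orthonormal eigencoordinates $(\xi,\zeta)$. Let $M$ be the quotient of $\mathbb T^2\times\mathbb R\times\mathbb T$ by $(z,t,\theta)\mapsto(Az,t-1,\theta)$. It is a closed analytic 4-manifold, with symplectic form $d\xi\wedge d\zeta+d\theta\wedge dt$ and metric
$$\Lambda^{2t}d\xi^2+\Lambda^{-2t}d\zeta^2+dt^2+d\theta^2 .$$
For $\alpha\in\mathbb T$, consider the analytic symplectic mapping
$$z'=z,\qquad t'=t+\tau(\theta),\qquad \theta'=\theta+\alpha,\qquad\text{where }\ \tau(\theta)=\sum_{j\ge1}2^{-j}\cos2\pi j\theta .$$
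We denote it by $f_\alpha$.

**Theorem 2.** *If $\alpha$ is rational, then $m(f_\alpha)=1$. If $\alpha$ is irrational, every orbit of $f_\alpha$ is regular. A CIsF that is reliable for all rational $\alpha$ has $\limsup E_N(f_\alpha)=1$ for a residual set of $\alpha$.*

*Proof.* Let $\tau_N(\theta)=\sum_{i<N}\tau(\theta+i\alpha)$. In the orthonormal frame of the metric, $Df_\alpha^N$ has two blocks. One is $\mathrm{diag}(\Lambda^{\tau_N},\Lambda^{-\tau_N})$, and the other is a shear of size $|\tau_N'|=O(N)$. Thus
$$\lambda=\ln\Lambda\cdot\lim_{N\to\infty}|\tau_N|/N .$$

For irrational $\alpha$, the average $\tau_N/N$ tends uniformly to $\int\tau=0$. For $\alpha=p/q$ in lowest terms, it tends to $\sum_{j\ge1}2^{-jq}\cos2\pi jq\theta$. This is a nonzero analytic function, so it vanishes at only finitely many $\theta$.

If the CIsF is reliable at the rationals, the sets
$$O_j=\{\alpha:\ p_N(f_\alpha)>1-1/j\text{ for some }N\ge j\}$$
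contain all the rationals. They are open by lower semicontinuity. By Baire's theorem, the irrational points of $\bigcap_j O_j$ form a residual set, and at those points $E_N=p_N$. ∎

## 4 The CIs close to an elliptic orbit

The family of Section 3 lives on a special manifold. We now show that the obstruction is also present near ordinary mappings.

We call a periodic orbit *elliptic* if its multipliers are simple and lie on the unit circle. Both mappings of Maffione et al. (2011) have one.

- Their variant of Froeschlé's mapping (vFSM) fixes the origin. The linearization there splits into two blocks, with traces $2-\nu=1.5$ and $2-\kappa=1.9$.
- Their coupled standard mappings, with $K=3$, fix $(\frac12,0,\frac12,0)$. The traces are $-1$ and $-1+4\beta$, where $\beta=0.1$ or $0.3051$.

**Theorem 3.** *Let $2n\ge4$, let $f\in\mathcal S$ have an elliptic periodic orbit, and let $\mathcal U$ be a $C^\infty$ neighbourhood of $f$. There is $c>0$ with the following property. For every sequence of lower semicontinuous functions $p_N:\mathcal U\to[0,1]$, some $g\in\mathcal U$ satisfies*
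$$\text{(a)}\quad\limsup_{N\to\infty}p_N(g)\le m(g)-c\qquad\text{or}\qquad\text{(b)}\quad\limsup_{N\to\infty}p_N(g)\ge m(g)+c .$$
*In particular, every CIsF has $\limsup E_N(g)\ge c$ for some $g\in\mathcal U$.*

The proof alternates two arbitrarily small perturbations, in the manner of Anosov and Katok (1970). The first makes a fixed fraction of a periodic region chaotic. The second, applied after the CIsF has noticed the chaos, makes almost the whole region periodic again.

A *spot of period $p$* is a nonempty open invariant set all of whose points have minimal period $p$. We write $\Phi_H$ for the time-one map of a Hamiltonian $H$, with the convention $\dot\theta=H_I$, $\dot I=-H_\theta$.

### 4.1 A chaotic composition of shears

Let $F=0$ for $u\le0$, $F=1$ for $u\ge1$, and
$$F(u)=\Big[1+\exp\Big(\frac1u-\frac1{1-u}\Big)\Big]^{-1},\qquad 0<u<1 .$$
This function is smooth, and on $(0,1)$
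$$F'=F(1-F)\big(u^{-2}+(1-u)^{-2}\big)\ge4\min(F,1-F)>0. \tag{4}$$

Choose a smooth function $V$ on $\mathbb T$ with $V(\varphi+\frac12)=-V(\varphi)$ and $|V|\le2$, such that $V=8\varphi$ for $|\varphi|\le\frac18$ and $V>1$ on $(\frac18,\frac38)$. On $\mathbb T\times\mathbb R$ define
$$T(\varphi,u)=(\varphi+F(u),u),\qquad S(\varphi,u)=(\varphi,u+V(\varphi)),\qquad P=S\,T^{-1}S^{-1}\,T .$$

Put $v=u-V(\varphi)$. The map $T$ twists the annulus $\mathcal A=\{0<u<1\}$. The map $\tilde T=ST^{-1}S^{-1}$ twists the annulus $\mathcal B=\{0<v<1\}$ in the opposite sense. Each is the identity off its annulus. So $P=\tilde TT$ is a linked twist map, and the following cone argument is of the kind used by Burton and Easton (1980) and Wojtkowski (1980).

**Lemma 1.** *Almost every point of $\mathcal A$ is chaotic for $P$.*

*Proof.* The set $\mathcal C=\mathcal A\cap\mathcal B$ lies over the two arcs $|\varphi|<\frac18$ and $|\varphi-\frac12|<\frac18$. On these arcs $V'=8\sigma$, with $\sigma=1$ and $\sigma=-1$ respectively. At points of $\mathcal C$ we use the tangent coordinates
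$$\xi=du,\qquad \zeta=-\sigma\,dv=8\,d\varphi-\sigma\,du .$$

The first return of $P$ to $\mathcal C$ is the first return $T^i$ of $T$, followed by the first return $\tilde T^j$ of $\tilde T$. Both are defined almost everywhere. Under $T^i$, $du$ is fixed and $d\varphi$ increases by $iF'(u)\,du$. Under $\tilde T^j$, $dv$ is fixed and $d\varphi$ decreases by $jF'(v)\,dv$. For a passage from the arc of sign $\sigma$ to the arc of sign $\sigma'$, this gives
$$DT^i(\xi,\zeta)=(\xi,\ \zeta+k_1\xi),\qquad k_1=8iF'(u)+\sigma-\sigma',$$
$$D\tilde T^j(\xi,\zeta)=\sigma\sigma'\,(\xi+k_2\zeta,\ \zeta),\qquad k_2=8jF'(v)+\sigma-\sigma' .$$

If $\sigma=\sigma'$, then $k_1>0$. If $\sigma\ne\sigma'$, the point has moved to an arc at distance $\frac14$, so $i\min(F,1-F)\ge\frac14$. Then (4) gives $k_1\ge8-2>0$. In the same way $k_2>0$.

Each return of $P$ therefore preserves the cone $\xi\zeta>0$, and in that cone it multiplies $|\xi|$ by at least $1+k_1k_2$. The positive function $\min\{1,\ln(1+k_1k_2)\}$ has positive Birkhoff averages almost everywhere on $\mathcal C$. The return time is integrable by Kac's lemma, so its averages are finite. Hence $\lambda>0$ almost everywhere on $\mathcal C$.

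Every circle $u=\text{const}$ in $\mathcal A$ meets $\mathcal C$ in a nonempty open set, and $F(u)$ is irrational for almost every $u\in(0,1)$. So almost every orbit starting in $\mathcal A$ enters $\mathcal C$. ∎

### 4.2 A chaotic region close to the identity

Berger and Turaev (2019) proved that the identity of the disc is a $C^\infty$ limit of area-preserving maps with a chaotic set of positive area. We need that area to stay bounded below, so we give a direct construction. The idea of realizing a product of shears as a return map of a map close to the identity comes from their work and from Turaev (2015); see also Berger et al. (2022).

The following coordinates are used here and in Section 4.3. Fix $\ell\in[\frac14,\frac12)$ and $\theta_*\in(\ell,\frac12)$. Let $\psi$ be a smooth function of period $\frac12$ that vanishes on $[0,\ell]$ and is positive on $(\ell,\frac12)$. For each integer $k\ge1$, define $\delta=\delta_k>0$ by
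$$\int_0^{1/2}\frac{d\theta}{\psi+\delta}=k,\qquad\text{so that}\qquad \ell\le k\delta\le\tfrac12 . \tag{5}$$
On the cylinder $(\theta,I)\in\mathbb T\times\mathbb R$, put
$$s=\int_0^\theta\frac{d\theta'}{\psi+\delta}\in\mathbb R/2k\mathbb Z,\qquad u=\frac{(\psi+\delta)I}{\delta}. \tag{6}$$

Then $d\theta\wedge dI=\delta\,ds\wedge du$ and $|I|\le|u|$, with $I=u$ where $\psi=0$. The shift $\theta\mapsto\theta+\frac12$ becomes $s\mapsto s+k$. The Hamiltonian $(\psi+\delta)I=\delta u$ generates the motion $\dot s=1$, $\dot u=0$.

**Lemma 2.** *There are Hamiltonians $H_1,H_2$, compactly supported in $\mathbb T\times(-7,7)$ and arbitrarily $C^\infty$-small, such that $G=\Phi_{H_1}\circ\Phi_{H_2}$ has a chaotic set of area at least $\frac18$.*

*Proof.* Take $\ell=\frac14$. Let $\chi(I)$ equal $1$ on $[-6,6]$ and be supported in $(-7,7)$. Let $\hat F$ be a primitive of $F$. Let $\hat V$ be a primitive of $V$; it is periodic because $V$ has zero mean.

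*The twists.* Choose a smooth $\beta_0$ supported in $(\frac18,\frac14)$ with integral $1$, and put $\beta(\theta)=\beta_0(\theta)-\beta_0(\theta-\frac12)$. For large $k$, the equation
$$I=\frac{\delta\tilde u}{\psi+\delta}-\delta\beta(\theta)\hat F(\tilde u)$$
defines a smooth function $\tilde u(\theta,I)$, equal to $u$ off the support of $\beta$. Set $H_1=\chi(I)\,\delta\tilde u$.

In the region $|I|<6$, the flow of $H_1$ conserves $\tilde u$ and has $\dot\theta=\delta/(\partial I/\partial\tilde u)>0$. That is,
$$ds=dt+F(\tilde u)\beta(\theta)\,d\theta . \tag{7}$$
Let $\varphi=s\bmod1$. Away from the support of $\beta$, the map $\Phi_{H_1}$ does not change $(\varphi,u)$. By (7), crossing the first bump of $\beta$ applies $T$ to $(\varphi,u)$, and crossing the second applies $T^{-1}$.

*The kicks.* Choose a smooth $\gamma$ supported in $(-1,1)$ with $\sum_{j\in\mathbb Z}\gamma(\cdot+j)=1$. With $s_*=s(\theta_*)$, set
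$$H_2=\chi(I)\,\delta\,\big[\gamma(s-s_*)-\gamma(s-s_*-k)\big]\hat V(s).$$
As $k\to\infty$, the zone $|s-s_*|\le1$ stays in a fixed compact subset of $\ell<\theta<\frac12$. Indeed, it converges to a finite piece of the trajectory of $\dot\theta=\psi$ through $\theta_*$. On that compact set, all $\theta$-derivatives of $s$ are bounded uniformly in $k$. The second zone is its translate by $\frac12$. Hence $H_2=O(\delta)$ in every $C^r$ norm.

The map $\Phi_{H_2}$ fixes $s$ where $|I|<6$. An orbit of $G$ crossing the first zone visits every point $s\in\varphi+\mathbb Z$ in it. The total change of $u$ is therefore
$$-\frac{d}{d\varphi}\sum_j\gamma(\varphi+j-s_*)\hat V(\varphi)=-V(\varphi).$$
So the first zone applies $S^{-1}$. Likewise, the second applies $S$.

*The return map.* In one circuit from the slab $0\le s<1$ back to itself, an orbit undergoes $T$, $S^{-1}$, $T^{-1}$ and $S$, in this order.

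If it starts in $\mathcal A\cup\mathcal B$, then $|\tilde u|<5$ outside the kick zones, and so $|I|<6$ there for large $k$. Inside the kick zones $u$ stays bounded uniformly in $k$, and $I=O(\delta)$. The cutoff thus plays no role, and the return map is exactly $P$ on the invariant set $\mathcal A\cup\mathcal B$.

For fixed $k$ the return time is bounded, so the chaotic points of $P$ are chaotic for $G$. Every point with $0\le\theta\le\frac18$ and $0<I<1$ is an iterate of a point of the slab with the same $(\varphi,u)\in\mathcal A$. By Lemma 1, the chaotic area is at least $\frac18$.

*Smallness.* As $k\to\infty$, we have $H_1\to\chi\psi I$ and $H_2\to0$ in $C^\infty$. We first take $\psi$ small and then $k$ large. ∎

### 4.3 Switching the chaos off

In the next construction, one half of the phase space applies $G$ and the other half applies $G^{-1}$. An arbitrarily slow drift then carries the orbits through both halves, and their stretching cancels exactly. The drift is fast enough at the borders between the halves for most orbits to step over them.

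**Lemma 3.** *Let $n\ge2$. There is $c_1=c_1(n)\in(0,1)$ such that, for every $\eta\in(0,1)$, there is a compact set $Q\subset\mathbb R^{2n}$ of positive volume with the following property. Every $C^\infty$ neighbourhood of the identity contains symplectic maps $\Gamma_\infty$ and $\Gamma_k$ (for all large $k$), equal to the identity outside $Q$, such that:*

1. *$\Gamma_k\to\Gamma_\infty$ in $C^\infty$;*
2. *the chaotic set of $\Gamma_\infty$ has volume at least $c_1|Q|$;*
3. *$\Gamma_k$ has a spot of period $2k$, contained in $Q$, of volume at least $(1-\eta)|Q|$.*

*Proof.* Choose $\varepsilon\in(0,\frac12)$ with $(1-\varepsilon)^2(1+\varepsilon)^{1-2n}\ge1-\eta$. Let $W=[-3,3]^{2n-2}$ and
$$Q=\mathbb T\times[-1-\varepsilon,1+\varepsilon]\times(1+\varepsilon)W,$$
with coordinates $(\theta,I,w)$. Polar coordinates embed a neighbourhood of $Q$ symplectically in $\mathbb R^{2n}$.

*The motion in $w$.* Embed the annulus of Lemma 2 in $(-3,3)^2$, preserving area. If $n>2$, multiply $H_1$ and $H_2$ by a fixed cutoff in the remaining variables, equal to $1$ on $[-1,1]^{2n-4}$ and supported in $(-3,3)^{2n-4}$. We obtain arbitrarily small Hamiltonians $H_1(w),H_2(w)$, supported in the interior of $W$. The map $G=\Phi_{H_1}\circ\Phi_{H_2}$ has chaotic volume at least $\frac18$.

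*The drift.* Make a new choice of $\psi$ and $\theta_*$, now with $\ell=(1-\varepsilon)/2$, and use (5) and (6). Let $\chi(I)$ equal $1$ on $[-1,1]$ and be supported in $(-1-\varepsilon,1+\varepsilon)$. Let $\varpi(w)$ equal $1$ on $W$ and be supported in the interior of $(1+\varepsilon)W$. Let $B_\delta$ be the time-one map of
$$(\psi+\delta)\,I\,\chi(I)\,\varpi(w).$$
For $\delta=\delta_k$, $|u|<1$ and $w\in\operatorname{int}W$, this map is $(s,u,w)\mapsto(s+1,u,w)$.

*The coupling.* Choose $J=[\theta_*-r,\theta_*+r]\subset(\ell,\frac12)$ with $r>0$ and $\int_J d\theta/\psi\le\varepsilon$. Let $\rho_+(\theta)$ be smooth, supported in the arc $(\theta_*-\frac12,\theta_*)$, and equal to $1$ on $[\theta_*-\frac12+r,\theta_*-r]$. Put $\rho_-(\theta)=\rho_+(\theta+\frac12)$ and
$$K_\pm=\Phi_{\rho_\pm\chi H_1}\circ\Phi_{\rho_\pm\chi H_2},\qquad K=K_+\circ K_-^{-1}.$$

Suppose $|I|<1$ and $\theta\notin J\cup(J+\frac12)$. Near such a point, one of $\rho_\pm\chi$ is identically $1$ and the other is identically $0$. Hence
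$$K(\theta,I,w)=(\theta,I,G^{\pm1}w), \tag{8}$$
with opposite signs at $\theta$ and at $\theta+\frac12$.

Define $\Gamma_\infty=B_0\circ K$ and $\Gamma_k=B_{\delta_k}\circ K$. Item 1 holds because $\delta_k\to0$. The maps can be made as close to the identity as we wish without changing $Q$: we choose $\psi$ small, then $J$ and $\rho_\pm$, then $H_1,H_2$ small, and finally $k$ large.

On $(0,\ell)\times(-1,1)\times\operatorname{int}W$ we have $\Gamma_\infty(\theta,I,w)=(\theta,I,Gw)$. The chaotic volume is thus at least $2\ell/8\ge\frac1{16}$. Since $|Q|$ is bounded in terms of $n$, item 2 follows.

For item 3, consider the open set
$$Y=\{|u|<1,\ \ w\in\operatorname{int}W,\ \ s\notin s(J)+\mathbb Z\}.$$
We have $s(J+\frac12)=s(J)+k$, so (8) applies throughout $Y$. There
$$\Gamma_k(s,u,w)=(s+1,u,G^{\pm1}w),$$
and $Y$ is invariant. The signs at $s$ and at $s+k$ are opposite. In $2k$ steps, $G$ and $G^{-1}$ are therefore each applied $k$ times, so $\Gamma_k^{2k}$ is the identity on $Y$. The coordinate $s$ shows that $2k$ is the minimal period.

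The interval $s(J)$ has length at most $\varepsilon$. By (5),
$$|Y|\ge\delta\cdot2k(1-\varepsilon)\cdot2|W|\ge2(1-\varepsilon)^2|W|\ge(1-\eta)|Q|.\qquad∎$$

### 4.4 Periodic spots

We first transfer Lemma 3 to an arbitrary spot. Put $c_*=c_1/2$.

**Lemma 4.** *Let $f\in\mathcal S$ have a spot $U$ of period $p$, and let $\eta\in(0,1)$. Every neighbourhood of $f$ contains maps $g_\infty$ and $g_k\to g_\infty$, equal to $f$ outside a compact subset of $U$, such that $|\mathrm{Ch}(g_\infty)\cap U|\ge c_*|U|$ and $g_k$ has a spot in $U$ of period $2kp$ and volume at least $(1-\eta)|U|$.*

*Proof.* Cover $U$ by countably many open balls $D_i$, each in a Darboux chart, whose closures lie in $U$ and have $p$ disjoint iterates. Remove from $D_i$ the iterates of the closures of the previous balls, and let $D$ be the union of what remains. Then $D$ is open, and $D,f(D),\dots,f^{p-1}(D)$ are disjoint and fill $U$ up to a null set.

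Take $Q$ from Lemma 3, with $\eta/2$ in place of $\eta$. Finitely many disjoint homothetic copies of $Q$, drawn in the Darboux charts, fill at least a fraction $1-\eta/2$ of $D$. To see this, fill half of $D$ with small cubes and put one copy inside each cube. This captures a fixed fraction of the volume, and the step can be repeated in the remaining open set.

Now fix the copies. Conjugation by a homothety preserves symplectic maps, so we can place $\Gamma_k$ or $\Gamma_\infty$ on every copy and extend by the identity. Call the resulting maps $\hat\Gamma_k$ and $\hat\Gamma_\infty$. They are arbitrarily close to the identity, because $Q$ does not depend on the smallness required in Lemma 3.

Set $g_k=f\circ\hat\Gamma_k$, including for $k=\infty$. The map $g_k$ permutes the sets $f^i(D)$ cyclically, and $g_k^p=\hat\Gamma_k$ on $D$. Both volume bounds follow from Lemma 3. ∎

It remains to create a first spot. This was done by Gelfreich and Turaev (2010) near elliptic points of surface maps, and by Burago et al. (2020) near integrable systems in any dimension. We include the argument in the form we need.

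**Lemma 5.** *If $f\in\mathcal S$ has an elliptic periodic orbit, every neighbourhood of $f$ contains a map with a spot.*

*Proof.* It suffices to find such a map $C^r$-close to $f$, for any given $r\ge2$. Each perturbation below composes $f$ with a symplectic map supported near one point of a periodic orbit.

Small rotations make the multipliers nonresonant. By the Birkhoff normal form theorem (Arnold 1989, Appendix 7), there are then Darboux coordinates in which the return map equals $\Phi_h$ up to terms of order $r+2$. Here $h$ is a polynomial in the actions $I_j=(x_j^2+y_j^2)/2$.

The discrepancy has a generating function that vanishes to order $r+3$. Cutting this function off in a small ball gives a $C^r$-small perturbation after which the return map is exactly $\Phi_h$ near the origin. Adding a small multiple of $|I|^2$ to $h$, we may assume that its Hessian at $0$ is invertible.

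There is now a small $I^*$, with positive components, such that $\nabla h(I^*)\in2\pi\mathbb Q^n$. All points of the torus $I=I^*$ have the same minimal period $q$ under $\Phi_h$. Near this torus, $\Phi_h^q$ is the time-one map of
$$h_1=q\,\big(h(I)-\nabla h(I^*)\cdot I\big),$$
which has a nondegenerate critical point at $I^*$.

By the Morse lemma, there are coordinates $Y=Y(I)$ with $h_1=\text{const}+\frac12\sum\sigma_jY_j^2$, where $\sigma_j=\pm1$. Complete them to Darboux coordinates $(X,Y)$ centred at a point of the torus, by the cotangent lift. The return map of $f$ near this periodic point is
$$(X_j,Y_j)\mapsto(X_j+\sigma_jY_j,\ Y_j).$$

Compose it with the kick $Y_j\mapsto Y_j-e\sigma_jX_j$, whose Hamiltonian is cut off in a fixed small neighbourhood. Take $e=2-2\cos(2\pi/l)$ with $l$ a large integer. The perturbation is $O(e)$ in every $C^r$ norm. Near the point, the new return map is linear and has trace $2\cos(2\pi/l)$ in each coordinate plane. Every nearby point other than the centre therefore has minimal period $l$ for it. The orbit of a small punctured neighbourhood is a spot. ∎

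### 4.5 Proof of Theorem 3

We may assume that $\mathcal U$ is open. By Lemma 5, some $f_0\in\mathcal U$ has a spot $U_0$. Put
$$c=\tfrac14c_*|U_0|,\qquad m_0=|\mathrm{Ch}(f_0)\setminus U_0| .$$
These numbers do not depend on the sequence $p_N$. Assume that (a) fails for every map in $\mathcal U$. We construct a map that satisfies (b).

Let $\mathfrak B_0\subset\mathcal U$ be a closed ball centred at $f_0$. For $j\ge1$ we construct maps $f_j$, spots $U_j\subset U_{j-1}$ of $f_j$ with periods $q_j\to\infty$, integers $N_j\ge j$, and closed balls $\mathfrak B_j\subset\mathfrak B_{j-1}$ centred at $f_j$ of radius at most $2^{-j}$. They will satisfy:

- (i) $f_j=f_{j-1}$ outside a compact subset of $U_{j-1}$;
- (ii) $|U_j|\ge(1-c_*2^{-j-2})\,|U_{j-1}|$;
- (iii) every $g\in\mathfrak B_j$ has $p_{N_j}(g)>m_0+2c$, and $\|Dg^{q_j}\|\le2$ on $U_j$.

Condition (ii) implies
$$|U_j|\ge(1-c_*/4)\,|U_0|=|U_0|-c\ge\tfrac34|U_0| . \tag{9}$$

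Suppose step $j-1$ is done. Apply Lemma 4 to $f_{j-1}$ and $U_{j-1}$, inside the interior of $\mathfrak B_{j-1}$, with $\eta=c_*2^{-j-2}$. The map $g_\infty$ agrees with $f_0$ near the invariant set $M\setminus U_0$. By (9),
$$m(g_\infty)\ge m_0+c_*|U_{j-1}|\ge m_0+3c .$$

Since (a) fails at $g_\infty$, there is $N_j\ge j$ with $p_{N_j}(g_\infty)>m_0+2c$. By lower semicontinuity, this inequality holds on an open neighbourhood of $g_\infty$. Take $f_j=g_k$ in that neighbourhood, with $k$ large, and let $U_j$ be its spot from Lemma 4. Since $f_j^{q_j}$ is the identity on $U_j$, a sufficiently small ball $\mathfrak B_j$ satisfies (iii). This completes step $j$.

By completeness, the $f_j$ converge to a map $g\in\bigcap_j\mathfrak B_j\subset\mathcal U$. By (i), $g$ and $Dg$ agree with $f_j$ and $Df_j$ outside $U_j$. Each $U_j$ is therefore invariant under $g$, and (iii) gives $\lambda\le(\ln2)/q_j$ on $U_j$.

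Hence every orbit in $Z=\bigcap_jU_j$ is regular for $g$. By (9), $|U_0\setminus Z|\le c$, so $m(g)\le m_0+c$. Using (iii) once more,
$$p_{N_j}(g)>m_0+2c\ge m(g)+c\qquad\text{for all }j .$$
This is (b). The statement about a CIsF follows because its $p_N$ are lower semicontinuous and $E_N\ge|p_N-m|$. ∎

## 5 Discussion

The results answer the question of whether a CIsF exists for a general mapping of dimension at least four. They can be summarized in three points.

1. **No package is reliable for all mappings.** By Theorem 3, this holds even within an arbitrarily small $C^\infty$ neighbourhood of the vFSM. Adding indicators, retuning thresholds or following more orbits cannot remove the failure. By Theorem 2, restricting to analytic mappings does not give a universal package either.

2. **One indicator attains the guarantee that remains.** With the threshold (3), the FLI has $\liminf E_N=0$ and $\liminf p_N=m$ for every mapping. No CIsF achieves either statement with a limit in place of the lower limit. Moreover, whenever some package is reliable, the LI together with that package's percentage is reliable too (Proposition 1).

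3. **The percentage of chaos needs exactly two limits.** Dominated convergence gives
$$m(f)=\lim_{\varepsilon\to0}\ \lim_{N\to\infty}\int_M\min\{1,L_N/\varepsilon\},$$
and each integral is continuous in $f$. Theorem 3 shows that no single limit of continuous functions gives $m$ on $\mathcal U$. Thus $m$ is of Baire class exactly two there.

The obstruction lies in the discontinuities of the mean exponent $\int\lambda$. On a compact family where this mean is continuous, Dini's theorem gives $\sup_f e_k\to0$. By (2), the common threshold $(\sup_fe_k+2^{-k})^{1/2}$ is then reliable on the whole family.

Some restrictions should be kept in mind. Theorem 3 produces failures that are dense among the mappings with an elliptic periodic orbit. It does not say that they are typical, or that a package fails on the vFSM itself, and the constant $c$ may be very small. It therefore does not contradict the experiments of Maffione et al. (2011).

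"Regular" means $\lambda=0$ throughout, which includes orbits whose deviation vectors grow faster than any power of $N$. Theorem 1 shows that orbits with polynomial growth can always be separated from almost all chaotic ones.

Finally, rule (3) is an asymptotic statement that uses exact phase-space means. We have not analysed its sampling error or tested it numerically. Lemma 3 needs two degrees of freedom, so Theorem 3 does not cover 2D mappings.

## References

- Anosov, D.V., Katok, A.B.: Trans. Moscow Math. Soc. 23, 1 (1970)
- Arnold, V.I.: *Mathematical Methods of Classical Mechanics*, 2nd edn. Springer (1989)
- Bazzani, A., Giovannozzi, M., Montanari, C.E., Turchetti, G.: Performance analysis of indicators of chaos for nonlinear dynamical systems. arXiv:2304.08340 (2023)
- Benettin, G., Galgani, L., Giorgilli, A., Strelcyn, J.-M.: Meccanica 15, 9 (1980)
- Berger, P., Gourmelon, N., Helfter, M.: Every diffeomorphism is a total renormalization of a close to identity map. arXiv:2210.09064 (2022)
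- Berger, P., Turaev, D.: On Herman's positive entropy conjecture. Adv. Math. 349, 1234 (2019)
- Bochi, J.: Genericity of zero Lyapunov exponents. Ergodic Theory Dynam. Systems 22, 1667 (2002)
- Burago, D., Chen, D., Ivanov, S.: Flexibility of sections of nearly integrable Hamiltonian systems. arXiv:2009.11651 (2020)
- Burton, R., Easton, R.W.: Ergodicity of linked twist maps. Lecture Notes in Math. 819, 35 (1980)
- Cincotta, P.M., Simó, C.: Astron. Astrophys. Suppl. Ser. 147, 205 (2000)
- Colbrook, M.J., Mezić, I., Stepanenko, A.: Adversarial dynamical systems characterize when data-driven learning succeeds or fails. arXiv:2407.06312 (2024)
- da Costa, N.C.A., Doria, F.A.: Int. J. Theor. Phys. 30, 1041 (1991)
- Darriba, L.A., Maffione, N.P., Cincotta, P.M., Giordano, C.M.: Comparative study of variational chaos indicators and ODEs' numerical integrators. arXiv:1205.0875 (2012)
- Dekker, J.C.E.: Proc. Amer. Math. Soc. 5, 791 (1954)
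- Dembo, A., Peres, Y.: A topological criterion for hypothesis testing. Ann. Statist. 22, 106 (1994)
- Froeschlé, C., Lega, E., Gonczi, R.: Celest. Mech. Dyn. Astron. 67, 41 (1997)
- Furstenberg, H., Kesten, H.: Ann. Math. Statist. 31, 457 (1960)
- Gelfreich, V., Turaev, D.: Regul. Chaotic Dyn. 15, 159 (2010)
- Kalikow, S.A.: Ann. of Math. 115, 393 (1982)
- Maffione, N.P., Darriba, L.A., Cincotta, P.M., Giordano, C.M.: A comparison of different indicators of chaos based on the deviation vectors. Application to symplectic mappings. Celest. Mech. Dyn. Astron. 111, 285 (2011)
- Moore, C.: Phys. Rev. Lett. 64, 2354 (1990)
- Sander, E., Meiss, J.D.: Computing Lyapunov exponents using weighted Birkhoff averages. arXiv:2409.08496 (2024)
- Sándor, Z., Érdi, B., Széll, A., Funk, B.: Celest. Mech. Dyn. Astron. 90, 127 (2004)
- Skokos, Ch.: J. Phys. A 34, 10029 (2001)
- Turaev, D.: Maps close to identity and universal maps in the Newhouse domain. Commun. Math. Phys. 335, 1235 (2015)
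- Wojtkowski, M.: Linked twist mappings have the K-property. Ann. New York Acad. Sci. 357, 65 (1980)
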